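\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aug}{\operatorname{Aug}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mr}{\operatorname{mr}}

\begin{document}

\title{Augmentations of knot contact homology as matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornwell's theorem that the augmentations of a 2-bridge knot with $\epsilon(\mu)\ne1$ come from 2-dimensional representations of the knot group, so that its augmentation polynomial is determined by its $A$-polynomial. The augmentation is read as a function on the knot group, and the representation is the span of the translates of this function. The same argument proves the correspondence between augmentations and representations for every knot. We also shorten the accompanying computations for torus knots and for a family of pretzel knots.
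\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot, with group $\pi_K$, meridian $m$ and 0-framed longitude $\ell$. The degree zero knot contact homology $HC_0(K)$, specialized at $U=1$, is an algebra over $\Z[\lambda^{\pm1},\mu^{\pm1}]$. An \emph{augmentation} is a unital ring homomorphism $\epsilon:HC_0(K)\to\C$, and the pairs $(\epsilon(\lambda),\epsilon(\mu))$ define the augmentation polynomial $\aug_K(\lambda,\mu)$. Ng \cite{Ng08} showed that the $A$-polynomial $A_K(\lambda,\mu)$ of \cite{CCGLS} divides $\aug_K(\lambda,\mu^2)$. He conjectured that for 2-bridge knots the quotient is just $\mu^2-1$.

Cornwell proved this conjecture in \cite{C1} by means of \emph{KCH representations}, in which $m$ acts as $\operatorname{diag}[\mu_0,1,\ldots,1]$ with $\mu_0\neq1$. The purpose of this paper is to give a simpler proof. It rests on one observation: the skein relation of $HC_0(K)$ says precisely that $m$ acts in this way on the translates of the function $g\mapsto\epsilon([g])$.

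\subsection{Results}
We begin with the dimension bound of \cite{C1}. Write $\mr(K)$ for the least number of meridians that generate $\pi_K$.

\begin{thm}[\cite{C1}]\label{ThmBound}
An irreducible KCH representation of $\pi_K$ has degree at most $\mr(K)$.
\end{thm}

Our proof of the bound is Cornwell's, arranged so that it also applies in infinite dimensions. The main theorem is the following.

\begin{thm}[\cite{C1}]\label{ThmTwoBridge}
If $K$ is a 2-bridge knot, then each augmentation with $\epsilon(\mu)\ne1$ is induced by a KCH representation $\pi_K\to\GL_2\C$. Consequently
\[\aug_K(\lambda,\mu^2)=(\mu^2-1)A_K(\lambda,\mu).\]
\end{thm}

The proof in \cite{C1} writes down two matrices. It verifies the group relation using Schubert's normal form and a criterion of Riley \cite{Ri}, and recovers $\epsilon$ by inductions on words. We need none of this, and use only that $\mr(K)\le2$. We therefore obtain at the same time the generalization that Cornwell proved later.

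\begin{thm}[\cite{C2}]\label{ThmGeneral}
For any knot $K$, each augmentation with $\epsilon(\mu)\ne1$ is induced by an irreducible KCH representation $V_\epsilon$ of degree at most $\mr(K)$. Every KCH representation inducing $\epsilon$ has $V_\epsilon$ as a subquotient. In particular, $V_\epsilon$ is the only irreducible one.
\end{thm}

The closest earlier arguments are the proof in \cite[\S3]{C2} and Gao's versions of it \cite{G1,G2}; see \cite[\S2.1]{GGLW} for a recent account. One chooses generating meridians $\gamma_i^{-1}m\gamma_i$, takes the column space of the matrix $(\epsilon([\gamma_i\gamma_j^{-1}]))$, and prescribes how each group element acts on each column. One must then prove that the prescription preserves the column space, respects the linear relations among the columns, and is multiplicative. In \cite{C2} this is done by expanding words in the meridians.

Those columns are, up to a scalar, our functions restricted to the finite set $\{\gamma_i\}$. If one does not restrict, the group acts from the outset and all three verifications disappear. Irreducibility and uniqueness also become immediate. Recovering a representation from the translates of a matrix coefficient is a classical device, familiar from the Gelfand--Naimark--Segal construction. What we contribute is its use here.

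The other two theorems of \cite{C1} concern representations of higher degree. They are not needed for Theorem \ref{ThmTwoBridge}, but they too have short proofs. The polynomials $A^n_K$ and $\widetilde A_K$ are recalled in Section \ref{SecReps}.

\begin{thm}[cf.\ \cite{C1}]\label{ThmTorus}
Let $1\le n\le p<q$ with $p,q$ coprime, and let $\mu_0\in\C^*\setminus\{1\}$. The group of the torus knot $T(p,q)$ has an irreducible KCH representation of degree $n$ with meridian eigenvalue $\mu_0$, except precisely when
\[n=p=q-1,\qquad(-\mu_0)^q=1,\qquad\mu_0\ne-1.\]
Moreover,
\[\widetilde A_{T(p,q)}=(\lambda\mu^{pq-q}+(-1)^p)\prod_{n=1}^{p-1}(\lambda^n\mu^{(n-1)pq}-1).\]
\end{thm}

The exceptional values are not excluded in the statement in \cite{C1}, but they must be. For the trefoil they are the roots of the Alexander polynomial. Our proof uses Levelt's companion matrices and the irreducibility criterion for hypergeometric groups \cite[\S3]{BH}. For the three-variable augmentation polynomial of torus knots, see \cite{HS}.

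\begin{thm}[\cite{C1}]\label{ThmPretzel}
For $k\ne-1,0$, the group of the $(-2,3,2k+1)$ pretzel knot $K$ has an irreducible KCH representation of degree $3$, and $1-\lambda\mu^{2k+6}$ divides $A^3_K(\lambda,\mu)$.
\end{thm}

Here we combine an Artin quotient of the kind introduced by Brunner \cite{Br} (see also \cite{BBK}) with Squier's generalized Burau representation \cite{Sq}. The longitude eigenvalue is a case of a result on braid closures in \cite[\S5]{C2}, which we obtain from a determinant. Everything we use from these sources is proved below.

Section \ref{SecCord} recalls Ng's presentation of $HC_0(K)$. Theorems \ref{ThmBound} and \ref{ThmGeneral} are proved in Section \ref{SecReps}, and Theorem \ref{ThmTwoBridge} in Section \ref{SecTwoBridge}. Section \ref{SecHigher} treats the torus knots and pretzel knots.

\section{The cord algebra and the augmentation polynomial}\label{SecCord}

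We need only one fact from knot contact homology. As in \cite{C1}, it may be taken as the definition of $HC_0(K)$.

\begin{thm}[\cite{Ng08,EENS}]\label{ThmCord}
The unital $\Z[\lambda^{\pm1},\mu^{\pm1}]$-algebra $HC_0(K)$ has a generator $[g]$ for each $g\in\pi_K$, and the following defining relations, for $g,h\in\pi_K$:
\begin{enumerate}
\item $[e]=1-\mu$;
\item $[mg]=[gm]=\mu[g]$ and $[\ell g]=[g\ell]=\lambda[g]$;
\item $[gh]-[gmh]=[g][h]$.
\end{enumerate}
\end{thm}

If a subset of $(\C^*)^2$ has 1-dimensional Zariski closure, its \emph{polynomial} is the reduced Laurent polynomial defining the curve components of that closure. Identities between such polynomials are understood up to a unit. The augmentation polynomial is the polynomial of
\[V_K=\{(\epsilon(\lambda),\epsilon(\mu))\mid\epsilon\text{ is an augmentation}\}.\]
This set contains the line $\mu=1$, since the relations hold when $\mu\mapsto1$ and every $[g]\mapsto0$.

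Let $E_K$ be the set of pairs of eigenvalues $(\lambda_1,\mu_1)$ of $\tau(\ell)$ and $\tau(m)$ on a common eigenvector, as $\tau$ ranges over all representations $\pi_K\to\SL_2\C$. Its closure is 1-dimensional \cite{CCGLS}, and its polynomial is $A_K$. With this convention $A_K$ includes the factor $\lambda-1$.

\section{KCH representations and dimension bounds}\label{SecReps}

\subsection{Augmentations from representations}
Suppose $\pi_K$ acts linearly on a complex vector space $V$. Consider the condition that there exist $v\in V$, a linear form $\alpha$ with $\alpha(v)=1$, and $\mu_0\ne1$, such that
\begin{equation}\label{EqnKCH}
mu=u+(\mu_0-1)\,\alpha(u)\,v\qquad\text{for all }u\in V.
\end{equation}
It says that $m$ multiplies $v$ by $\mu_0$ and fixes the complementary hyperplane $\ker\alpha$ pointwise.

\begin{defn}
A \emph{KCH representation of degree $n$} is an $n$-dimensional representation satisfying \eqref{EqnKCH}. Its \emph{induced augmentation} is given by
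\[\mu\mapsto\mu_0,\qquad\lambda\mapsto\lambda_0,\qquad[g]\mapsto(1-\mu_0)\,\alpha(gv),\]
where $\ell v=\lambda_0v$.
\end{defn}

This construction is due to Ng \cite{Ng14}, and it is well defined for the following reasons. Since $\ell$ commutes with $m$, it preserves $\C v$ and $\ker\alpha$. Thus $\lambda_0$ exists and relation (2) holds. Relation (1) is $\alpha(v)=1$. Relation (3) follows by putting $u=hv$ in \eqref{EqnKCH} and applying $\alpha\circ g$.

Let $U^n_K\subset V_K$ be the set of pairs $(\lambda_0,\mu_0)$ arising in degree $n$. Adding a trivial summand does not change the induced augmentation, so $U_K^n\subset U_K^{n+1}$. We write $A_K^n$ for the polynomial of $U^n_K$, and $\widetilde A_K$ for that of $\bigcup_nU_K^n$.

\subsection{The dimension bound}
\begin{lem}\label{LemSpan}
Let $V$ be a representation of any dimension satisfying \eqref{EqnKCH}. If the meridians $g_i=w_imw_i^{-1}$, $1\le i\le r$, generate $\pi_K$, then the span of the orbit $\pi_Kv$ is spanned by $w_1v,\ldots,w_rv$.
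\end{lem}

\begin{proof}
Let $S$ be the span of the $w_iv$. By \eqref{EqnKCH}, $g_iu-u\in\C w_iv$ for every $u$. Hence $g_iS\subset S$, with equality because $S$ is finite-dimensional. So $S$ is invariant. It contains $w_1v$, and therefore the whole orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBound}]
An irreducible representation is spanned by the orbit of $v$, so Lemma \ref{LemSpan} applies.
\end{proof}

\subsection{Representations from augmentations}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
Put $\mu_0=\epsilon(\mu)$, and define $f:\pi_K\to\C$ by $f(g)=\epsilon([g])/(1-\mu_0)$. Theorem \ref{ThmCord} gives $f(e)=1$, $f(x\ell)=\epsilon(\lambda)f(x)$, and
\begin{equation}\label{EqnSkein}
f(xmh)=f(xh)+(\mu_0-1)f(h)f(x).
\end{equation}
The group $\pi_K$ acts on the space of all functions $\pi_K\to\C$ by $(g\varphi)(x)=\varphi(xg)$. Let $V_\epsilon$ be the span of the translates $hf$, $h\in\pi_K$. Read as an identity between functions of $x$, equation \eqref{EqnSkein} says that
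\begin{equation}\label{EqnMain}
m\varphi=\varphi+(\mu_0-1)\,\varphi(e)\,f
\end{equation}
for $\varphi=hf$. By linearity this holds for all $\varphi\in V_\epsilon$. It is \eqref{EqnKCH} with $v=f$ and $\alpha(\varphi)=\varphi(e)$. By Lemma \ref{LemSpan}, $\dim V_\epsilon\le\mr(K)$, so $V_\epsilon$ is a KCH representation. It induces $\epsilon$, because $\ell f=\epsilon(\lambda)f$ and $\alpha(gf)=f(g)$.

A nonzero invariant subspace of $V_\epsilon$ contains, after translating, some $\varphi$ with $\varphi(e)\ne0$. By \eqref{EqnMain} it contains $f$, so it is all of $V_\epsilon$. Thus $V_\epsilon$ is irreducible.

Finally, let $(V',v',\alpha')$ be any KCH representation inducing $\epsilon$. The map sending $u\in V'$ to the function $x\mapsto\alpha'(xu)$ is equivariant and takes $v'$ to $f$. So it maps the span of $\pi_Kv'$ onto $V_\epsilon$.
\end{proof}

\begin{rem}\label{RemIrreps}
It follows that each point of $U_K^n$ comes from an irreducible KCH representation of degree at most $n$. It also follows that $U^n_K=V_K\setminus\{\mu=1\}$ once $n\ge\mr(K)$.
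\end{rem}

\section{The augmentation polynomial of 2-bridge knots}\label{SecTwoBridge}

\begin{proof}[Proof of Theorem \ref{ThmTwoBridge}]
The group of a 2-bridge knot is generated by two meridians, so $\dim V_\epsilon\le2$. If the dimension is 1, add a trivial summand. This proves the first assertion, and shows that $V_K=U_K^2\cup\{\mu=1\}$.

The identity of polynomials now follows from Ng's twisting argument \cite{Ng08}. For $\mu_1\ne\pm1$, let $\chi$ be the character of $\pi_K$ with $\chi(m)=\mu_1$; it has $\chi(\ell)=1$. Multiplication by $\chi$ is a bijection from $\SL_2\C$ representations in which $m$ has eigenvalues $\mu_1^{\pm1}$ to degree 2 KCH representations with $\mu_0=\mu_1^2$. (In the reverse direction, the determinant is a character that is trivial on $m$, hence trivial.) Therefore
\[(\lambda_1,\mu_1)\in E_K\iff(\lambda_1,\mu_1^2)\in U_K^2\qquad(\mu_1\ne\pm1).\]
So the preimage of $V_K$ under $(\lambda,\mu)\mapsto(\lambda,\mu^2)$ is $E_K\cup\{\mu^2=1\}$. This map is an unramified double cover of $(\C^*)^2$. Hence the closure of $V_K$ is 1-dimensional, and the polynomial of the preimage is $\aug_K(\lambda,\mu^2)$.

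It remains to see that $\mu\pm1$ does not divide $A_K$. Suppose $\tau$ gives a point of $E_K$ with $\mu_1=\pm1$ and $\lambda_1\ne\pm1$. Then $\tau(m)$ commutes with a matrix having distinct eigenvalues, so $\tau(m)=\pm I$. Thus $\tau$ is abelian and $\tau(\ell)=I$, a contradiction. So $E_K$ meets the lines $\mu=\pm1$ in a finite set, and neither line is a component of its closure.
\end{proof}

\section{KCH representations of higher degree}\label{SecHigher}

\subsection{Torus knots}
We use the standard presentation $\langle x,y\mid x^p=y^q\rangle$, with $m=x^sy^r$ and $\ell=x^pm^{-pq}$, where $rp+sq=1$. The element $x^p$ is central, so in an irreducible representation it acts by a scalar $z$. In the KCH case we then have $\lambda_0=z\mu_0^{-pq}$.

\begin{lem}\label{LemLevelt}
Let $z,\mu_0\in\C^*$ with $\mu_0\ne1$. An irreducible KCH representation of degree $n$ with these values exists if and only if there are $n$-element sets $P$ of $p$th roots of $z$, and $Q$ of $q$th roots of $z$, such that
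\[\prod_{\eta\in P}\eta=\mu_0^q,\qquad\prod_{\zeta\in Q}\zeta=\mu_0^p,\qquad1\notin P\cap Q.\]
\end{lem}

\begin{proof}
Given the representation, let $X,Y$ be the images of $x,y$. They are diagonalizable, since $X^p=Y^q=zI$. Put $A=X^s$ and $B=Y^{-r}$. Then $X=z^rA^q$ and $Y=z^sB^{-p}$, so a subspace preserved by $A$ and $B$ is invariant. Also $A-B$ has rank one, because $m$ acts by $AB^{-1}$.

No eigenvector of $X$ or $Y$ lies in the hyperplane $\ker(A-B)$, since it would span an invariant line fixed by $m$. So $X$ and $Y$ have simple spectra $P$ and $Q$. Their determinants are $\mu_0^q$ and $\mu_0^p$, as $x$ and $y$ are homologous to $m^q$ and $m^p$. Suppose $1\in P\cap Q$, and take $u\ne0$ with $Xu=u$. Then $(I-B)u=(A-B)u$ is nonzero and spans the image of $A-B$. So the image of $I-B$ is a nonzero proper subspace preserved by $A$ and $B$, a contradiction.

Conversely, given $P$ and $Q$, let $A$ and $B$ be the companion matrices of $\prod_{P}(t-\eta^s)$ and $\prod_{Q}(t-\zeta^{-r})$. Both have simple spectrum, since $\gcd(s,p)=\gcd(r,q)=1$. Let $X$ act by $\eta$ on the $\eta^s$-eigenline of $A$, and let $Y$ act by $\zeta$ on the $\zeta^{-r}$-eigenline of $B$. Then $X^p=Y^q=zI$, so we have a representation, and $m$ acts by $M=AB^{-1}$.

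The matrices $A$ and $B$ differ in only one column, so $M-I$ has rank at most one. Since $\det M=\mu_0^{qs+pr}=\mu_0\neq1$, the representation is KCH. If $W$ were a nonzero proper invariant subspace, $M$ would be the identity on $W$ or on $\C^n/W$. The whole group would act trivially there, giving $1\in P\cap Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTorus}]
Lemma \ref{LemLevelt} forces $n\le p$. The sums of $n$ distinct elements of $\{1,\ldots,N\}$ fill an interval of $n(N-n)+1$ integers. Hence, for $0<n<N$, the product of $n$ distinct $N$th roots of $z$ can be any $N$th root of $z^n$. For $n=N$ the product is $(-1)^{N-1}z$. So sets $P,Q$ with the required products exist exactly when
\[z^n=\mu_0^{pq}\quad\text{if }n<p,\qquad\qquad z=(-1)^{p-1}\mu_0^q\quad\text{if }n=p.\]
Substituting $z=\lambda_0\mu_0^{pq}$ gives the zero sets of the stated factors. The conditions $z\neq1$ and $\mu_0\ne1$ remove only finitely many points from these curves, and $z\ne1$ guarantees $1\notin P\cap Q$. The factors are reduced, and they are pairwise coprime because their slopes $(n-1)pq/n$ are distinct. With Remark \ref{RemIrreps}, this proves the formula for $\widetilde A_{T(p,q)}$.

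Now fix $\mu_0$. Existence is clear for $n=1$, and for $2\le n<p$ we can choose $z\ne1$. The only case left is $n=p\ge2$ with $z=1$, that is, $\mu_0^q=(-1)^{p-1}$. Here $1\in P$, so we need $p$ distinct $q$th roots of unity, none equal to $1$, with product $\mu_0^p$.
\begin{itemize}
\item If $q\ge p+3$, they exist by the count above, as $p(q-1-p)+1\ge q$.
\item If $q=p+2$, both are odd, so $\mu_0^q=1$ and $\mu_0^p\ne1$. Take all the $q$th roots of unity except $1$ and $\mu_0^{-p}$.
\item If $q=p+1$, our assumption reads $(-\mu_0)^q=1$. The set $Q$ is forced and has product $(-1)^p$. This equals $\mu_0^p$ exactly when $\mu_0=-1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The $(-2,3,2k+1)$ pretzel knots}
The knot $K$ is the closure of the 3-braid
\[\beta=\sigma_1^{2k+1}\sigma_2\,\sigma_1^3\,\sigma_2,\]
in which the two letters $\sigma_2$ form the column of $-2$ crossings. The writhe is $2k+6$, as in \cite{C1}. By the Wirtinger presentation, a representation of $\pi_K$ is a triple of invertible matrices fixed by $\beta$. Here $\sigma_i$ acts on the entries in positions $i,i+1$ by $\sigma(R,R')=(RR'R^{-1},R)$.

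For a vector $v$ and a linear form $\theta$, write $v\theta$ for the operator $u\mapsto\theta(u)v$.

\begin{lem}\label{LemTwist}
Let $N\ge2$, $c=2\cos(\pi/N)$ and $\mu_0\in\C^*$. Suppose that
\[\theta(v)=\theta'(v')=1-\mu_0,\qquad\theta(v')=c,\qquad\theta'(v)=-\mu_0c.\]
Then $\sigma^{\pm N}$ fixes the pair $(R,R')=(I-v\theta,\ I-v'\theta')$.
\end{lem}

\begin{proof}
We have $R^{-1}=I+\mu_0^{-1}v\theta$, so $Rv'=v'-cv$ and $\theta'R^{-1}=\theta'-c\theta$. Thus $\sigma(R,R')$ is obtained by the substitution
\[(v,v')\mapsto(cv-v',\,v),\qquad(\theta,\theta')\mapsto(c\theta-\theta',\,\theta).\]
The new data satisfy the same hypotheses: the diagonal pairings are unchanged by conjugation, $(c\theta-\theta')(v)=c$, and $\theta(cv-v')=-\mu_0c$. So the substitution can be iterated. Its matrix $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$ has eigenvalues $e^{\pm i\pi/N}$, so its $N$th power is $-I$. Changing all four signs does not change $R$ or $R'$.
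\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPretzel}]
Put $N=|2k+1|\ge3$ and $c=2\cos(\pi/N)\ne0$. Let $v_1,v_2,v_3$ be a basis of $\C^3$, and define linear forms $\theta_i$ by
\[\big(\theta_i(v_j)\big)=\begin{pmatrix}1-\mu_0&c&1\\-\mu_0c&1-\mu_0&0\\-\mu_0&0&1-\mu_0\end{pmatrix}.\]
The determinant is $(1-\mu_0)(\mu_0^2+(c^2-1)\mu_0+1)$. Take any $\mu_0\in\C^*$ for which it is nonzero, and set $R_i=I-v_i\theta_i$. The operators $R_2$ and $R_3$ commute. By Lemma \ref{LemTwist}, $\sigma^{2k+1}$ fixes $(R_1,R_2)$ and $\sigma^3$ fixes $(R_1,R_3)$. So in $\beta$ the powers of $\sigma_1$ do nothing, and each $\sigma_2$ exchanges the last two entries. Hence $\beta$ fixes $(R_1,R_2,R_3)$, which defines a KCH representation with eigenvalue $\mu_0$.

This representation is irreducible. The $\theta_i$ form a basis of the dual space, so some $\theta_i$ is nonzero on any given nonzero invariant subspace. The subspace then contains $v_i$. The first row and column of the matrix have no zero entry, so the subspace contains $v_1$, and then $v_2$ and $v_3$.

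We claim that $\lambda_0\mu_0^{2k+6}=1$ for \emph{every} irreducible KCH representation of degree 3. By Lemma \ref{LemSpan}, the $\mu_0$-eigenvectors $u_1,u_2,u_3$ of the three meridians at the top of the braid form a basis. Carry them down the braid. A crossing $\sigma$ with labels $(R,R')$ replaces $(u,u')$ by $(Ru',u)$, and $\sigma^{-1}$ is the inverse operation. Each vector remains a $\mu_0$-eigenvector of the label of its strand. Since $Ru'\in u'+\C u$, every crossing changes the sign of the determinant of the triple. There are $N+5$ crossings, an even number, so we end with $(t_1u_1,t_2u_2,t_3u_3)$ where $t_1t_2t_3=1$.

The closure of $\beta$ is connected, so carrying $u_1$ once around $K$ multiplies it by $t_1t_2t_3=1$. Along the way we apply, in turn, the signed meridians of the overpasses. By Wirtinger's formula their product is the blackboard longitude $\ell m^{2k+6}$ or its inverse. This proves the claim.

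By Remark \ref{RemIrreps}, the closure of $U_K^3$ is therefore the union of the closure of $U^2_K$ and the curve $\lambda\mu^{2k+6}=1$. The former is 1-dimensional, by the comparison with $E_K$ in Section \ref{SecTwoBridge}, which holds for any knot. So $A_K^3$ is defined and is divisible by $1-\lambda\mu^{2k+6}$.
\end{proof}

\begin{thebibliography}{CCGLS}

\bibitem[BBK]{BBK} S. Baader, R. Blair and A. Kjuchukova, \emph{Coxeter groups and meridional rank of links}, arXiv:1907.02982.

\bibitem[BH]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[Br]{Br} A. M. Brunner, \emph{Geometric quotients of link groups}, Topology Appl. \textbf{48} (1992), 245--262.

\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.

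\bibitem[C1]{C1} C. R. Cornwell, \emph{Knot contact homology and representations of knot groups}, arXiv:1303.4943.

\bibitem[C2]{C2} C. R. Cornwell, \emph{KCH representations, augmentations, and $A$-polynomials}, arXiv:1310.7526.

\bibitem[EENS]{EENS} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, \emph{Knot contact homology}, Geom. Topol. \textbf{17} (2013), 975--1112.

\bibitem[G1]{G1} H. Gao, \emph{Simple sheaves for knot conormals}, arXiv:1805.00914.

\bibitem[G2]{G2} H. Gao, \emph{Augmentations and link group representations}, Algebr. Geom. Topol. \textbf{21} (2021), 2857--2898.

\bibitem[GGLW]{GGLW} H. Gao, S. Gu, Z. Li and J. Wang, \emph{Meridional ranks of iterated Whitehead doubles}, arXiv:2611.15673.

\bibitem[HS]{HS} A. Hock and S. Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem[Ng08]{Ng08} L. Ng, \emph{Framed knot contact homology}, Duke Math. J. \textbf{141} (2008), 365--406.

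\bibitem[Ng14]{Ng14} L. Ng, \emph{A topological introduction to knot contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. \textbf{26}, 2014.

\bibitem[Ri]{Ri} R. Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford \textbf{35} (1984), 191--208.

\bibitem[Sq]{Sq} C. C. Squier, \emph{Matrix representations of Artin groups}, Proc. Amer. Math. Soc. \textbf{103} (1988), 49--53.

\end{thebibliography}

\end{document}
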